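# Nonlinear Hypocoercivity and Uniform Regularity for the Vlasov–Poisson–Fokker–Planck System with Large Data in the High-Field and Collision-Dominated Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Vlasov–Poisson–Fokker–Planck system on a torus of any dimension, with multiple scales and with initial data that may be random and far from equilibrium. We assume that the collision frequency exceeds the plasma frequency by a logarithmic factor. This covers the high-field and parabolic regimes, and it is sharp up to the logarithm. For all data bounded by a multiple of the Maxwellian, we prove global existence, a pointwise bound on the density, and exponential decay of the entropy, uniformly in the scaling parameters. The data need not be smooth, well prepared, or free of vacuum. We deduce that the high-field limit holds strongly and uniformly for all times. For smooth data with positive density, derivatives of any fixed order in the random variable also decay uniformly, which gives uniform spectral accuracy of polynomial chaos expansions.

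## 1 Introduction

The Vlasov–Poisson–Fokker–Planck (VPFP) system models charged particles in a thermal bath. For a small mean free path $\epsilon$ it has a parabolic limit and a high-field limit. Estimates that are uniform in $\epsilon$ and in time are needed to justify these limits over long times, and to control the effect of uncertain data.

Jin and Zhu [15], building on Hwang and Jang [14], proved such estimates for the solution and its random derivatives near the global Maxwellian. In the high-field regime they require the initial field and density fluctuation to be $O(\epsilon)$, so the limiting density is constant. The main feature of this regime, a field of order one that displaces the local Maxwellian, is therefore left out.

For fixed parameters, the classical large-data existence theory covers $d\le3$ [8, 5]. Exponential stability of equilibria without weak coupling is proved in [1] at the linear level and in [10] at the nonlinear level. Lu [17] obtains entropy decay for the linear equation with a transport corrector. Herda and Rodrigues [13] prove estimates uniform in the mean free path for $d=2$ and a large Debye length. They ask what happens between the parabolic and high-field regimes, and on other time scales in the latter. They suggest that a time-dependent reference measure will be needed. In the parabolic regime, weighted $L^p$ bounds for large data are due to Poupaud and Soler [19] for short times, and to Blaustein [4] for times of order $|\log\epsilon|$.

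The high-field limit was proved for $d=1$ by Nieto, Poupaud and Soler [18]. In higher dimensions, Goudon, Nieto, Poupaud and Soler [11] use a modulated energy and need a smooth limit; for $d=2$ they also obtain a limit with a defect measure. Choi and Jung [7] prove strong convergence on bounded time intervals, for well-prepared data and a classical limit with $\nabla\log\rho$ bounded. The limit equation itself obeys a logistic bound on the density [16, 3] and relaxes exponentially [6]. To our knowledge, neither property was known to hold uniformly in $\epsilon$ for the multidimensional kinetic system with a field of order one.

We prove both properties, with asymptotically the same constants, throughout the collision-dominated regime. The idea is to measure the solution against a Maxwellian that moves with the solution's own field. In this frame, the Poisson equation supplies the macroscopic dissipation that the collision operator lacks.

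Section 2 introduces the system and the moving frame, and Section 3 states the results. Section 4 proves the density bound and Section 5 the decay. Section 6 treats the high-field limit and Section 7 the regularity in the random space.

## 2 The VPFP System with Uncertainty and Its Scalings

### 2.1 The system

Let $d\ge1$, let $x$ lie in the unit torus $\mathbb T^d$, and let $v\in\mathbb R^d$. In the scaling of [15],

$$
\partial_tf+\frac1\delta v\cdot\nabla_xf+\frac1\epsilon E\cdot\nabla_vf=\frac1{\delta\epsilon}\operatorname{div}_v(\nabla_vf+vf),\qquad E=-\nabla\phi,\quad-\Delta\phi=\rho-1, \tag{2.1}
$$

where $\rho=\int f\,dv$. The datum $f_0$ may depend on a random variable $z\in Z=[-1,1]^{d_z}$ with density $\pi$. We assume $0<\epsilon\le1$ and $\delta\ge\epsilon$, and put

$$
m=\delta\epsilon,\qquad\theta=\epsilon/\delta,\qquad\Lambda=\log(e/\epsilon).
$$

For small $m$, the density formally solves $\partial_t\rho+\operatorname{div}(\rho E)=\theta\Delta\rho$. The *parabolic regime* is $\delta=\epsilon$. The *high-field regime* is $\delta=1$, and its limit is

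$$
\partial_t\rho^0+\operatorname{div}(\rho^0E^0)=0,\qquad E^0=\nabla\Delta^{-1}(\rho^0-1). \tag{2.2}
$$

We also allow intermediate values of $\delta$, and $\delta\gg1$.

Let $M$ be the standard Gaussian density. We consider data with

$$
0\le f_0\le RM(v),\qquad\iint f_0\,dx\,dv=1. \tag{2.3}
$$

The collision frequency is $1/m$ and the plasma frequency is at most $(R/m)^{1/2}$. Up to the logarithm, their ratio is measured by

$$
\eta=(mR\Lambda^3)^{1/2}.
$$

A *solution* is a mild solution that is $O(e^{-|v|^2/4})$ on bounded time intervals. A datum is *smooth* if all derivatives of $f_0/M$ are bounded.

### 2.2 Notations

Set $\sigma=\rho-1$, $P=\nabla\Delta^{-1}\operatorname{div}$, and

$$
\chi(t)=1-e^{-t/m},\qquad R_t=\frac1{1-(1-1/R)e^{-t}}.
$$

Then $R_t'=R_t(1-R_t)$, $1\le R_t\le R$, and $R_s\le R_te^{R(t-s)}$ for $s\le t$. Write

$$
\operatorname{Ent}\rho=\int\rho\log\rho\,dx,\qquad H(f|M)=\iint f\log(f/M)\,dx\,dv,\qquad H_0=H(f_0|M)\le\log R.
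$$

Outside Sections 6 and 7, the constants $C$ depend only on $d$ unless stated otherwise.

Given a smooth vector field $u(t,x)$, called the *center*, define $h$ by

$$
f(t,x,\delta u+\xi)=h(t,x,\xi)M(\xi).
$$

Let $\langle g\rangle=\int gM\,d\xi$, $d\mu=M\,d\xi\,dx$, $\nabla^*=\xi-\nabla_\xi$ and $\mathcal L=\nabla^*\cdot\nabla_\xi$. Then $\rho=\langle h\rangle$, and we set $j=\langle\xi h\rangle$. The chain rule gives the *microscopic equation*

$$
\partial_th+\frac1\delta\xi\cdot\nabla_xh+\operatorname{div}_x(uh)+\nabla^*\cdot\big((B\xi+b)h\big)+\frac1m\mathcal Lh=0, \tag{2.4}
$$

where

$$
B\xi=(\xi\cdot\nabla)u,\qquad b=\delta(\partial_tu+u\cdot\nabla u)+\frac{u-E}\epsilon. \tag{2.5}
$$

Averaging in $\xi$ gives the *macroscopic equations*

$$
\partial_t\rho+\operatorname{div}(\rho u+j/\delta)=0,\qquad\partial_tE=-P(\rho u+j/\delta). \tag{2.6}
$$

## 3 Main Results

We use the following coercivity properties of the collision operator.

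**Proposition 3.1.** *For functions of $\xi$:*

*(a) $\langle g^2\log(g^2/\langle g^2\rangle)\rangle\le2\langle|\nabla g|^2\rangle$ and $\langle(g-\langle g\rangle)^2\rangle\le\langle|\nabla g|^2\rangle$.*

*(b) $\langle|\xi|^2g^2\rangle\le2d\langle g^2\rangle+4\langle|\nabla g|^2\rangle$.*

*(c) If $h\ge0$, $p\ge2$ and $a=\langle h^p\rangle^{1/p}$, then $0\le a^p\log(a/\langle h\rangle)\le2\langle|\nabla h^{p/2}|^2\rangle$.*

*Proof.* Part (a) consists of Gross's inequality [12] and the Gaussian Poincaré inequality. Part (b) follows from $\langle|\xi|^2g^2\rangle=d\langle g^2\rangle+2\langle g\,\xi\cdot\nabla g\rangle$ and Young's inequality. For (c), apply Jensen's inequality to $\log h^{1-p}$ under the probability measure $a^{-p}h^pM\,d\xi$. This gives
$$\langle h^p\log(h^p/a^p)\rangle\ge\tfrac p{p-1}a^p\log(a/\langle h\rangle).$$
Now use (a) and $a\ge\langle h\rangle$. ∎

Multiplying (2.4) by $\Psi'(h)$ and integrating by parts gives the identity on which the paper rests:

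$$
\frac d{dt}\int\Psi(h)\,d\mu=-\int(h\Psi'-\Psi)\operatorname{div}u\,d\mu-\int h\Psi''\,(B\xi+b)\cdot\nabla_\xi h\,d\mu-\frac1m\int\Psi''|\nabla_\xi h|^2d\mu. \tag{3.1}
$$

The strategy is as follows. The last term forces $h\approx\rho$. If $u\approx E$, then $\operatorname{div}u\approx\rho-1$, so the first term damps $\rho-1$. The middle term is an error of size $m(|B|^2+|b|^2)$. We choose $u$ to make it small, and take first $\Psi=h^p$ with $p\gg\Lambda$, then $\Psi=h\log h$.

**Theorem 3.2 (uniform bound and decay).** *There are constants $\eta_d,C>0$, depending only on $d$, with the following property. If $f_0$ satisfies (2.3) and $\eta\le\eta_d$, then (2.1) has a unique global solution, and for all $t\ge0$*

$$
\|\rho(t)\|_{L^\infty}\le\frac{1+C\eta}{1-(1-1/R)e^{-t}}, \tag{3.2}
$$

$$
\operatorname{Ent}\rho(t)\le(1+C\eta)H_0\,e^{-(1-C\eta)t}, \tag{3.3}
$$

$$
H(f(t)|M)\le C(1+\delta^2R^2)H_0\,e^{-(1-C\eta)t}. \tag{3.4}
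$$

The hypothesis cannot be improved by more than the logarithm.

**Proposition 3.3.** *Let $d\ge2$ and $\delta\ge1$. For every $C_0\ge1$ there is $K$ such that, whenever $R\ge K$ and $mR\ge K$, some datum satisfying (2.3) has no solution with $\rho\le C_0R_t$ on $[0,1]$.*

**Theorem 3.4 (high-field limit).** *Fix $f_0$ satisfying (2.3). Let $\rho^0$ be the unique bounded weak solution of (2.2) with datum $\int f_0\,dv$. Let $\epsilon\to0$, with $\delta=\delta(\epsilon)$ such that $\theta\to0$ and $\eta\to0$. Then*

$$
\sup_{t\ge0}\|\rho^\epsilon(t)-\rho^0(t)\|_{L^q}\to0\qquad(1\le q<\infty).
$$

*If $\delta=1$ and $t_\epsilon/\epsilon\to\infty$, then also*

$$
\sup_{t\ge t_\epsilon}\|f^\epsilon(t)-\rho^0(t)M(v-E^0(t))\|_{L^1}\to0.
$$

**Theorem 3.5 (regularity in the random space).** *Let $f_0\ge0$ be smooth in $(x,v,z)$, with unit mass for every $z$ and $\int f_0\,dv\ge c_0>0$. Fix $r\in\mathbb N$ and $0<\lambda<1$. There are $\epsilon_0$ and $C$, depending on $f_0,r,\lambda$, such that for $\epsilon\le\epsilon_0$ and $\epsilon\le\delta\le1$,*

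$$
\sup_{z\in Z}\sum_{|\nu|\le r}\big\|M^{-1/4}\partial^\nu_{x,v,z}(f(t)-M)\big\|_{L^2_{x,v}}\le Ce^{-\lambda t}. \tag{3.5}
$$

*For $\delta=1$, uniformly in $t$ and $z$,*

$$
\|\rho^\epsilon-\rho^0\|_{L^2}\le C\epsilon,\qquad\|f^\epsilon-\rho^0M(v-E^0)\|_{L^1}\le C(\epsilon+e^{-t/2\epsilon}). \tag{3.6}
$$

**Remark 3.6.**

(a) In the high-field regime, Theorem 3.2 allows data as large as $R=\eta_d^2/(\epsilon\Lambda^3)$. Whatever their size, $\rho\le(1+C\eta)/(1-e^{-t})$.

(b) In that regime the rate $1$ in (3.3) is optimal as $\epsilon\to0$. This follows from Theorem 3.4 and (6.2) below, for any datum with vacuum.

(c) Let $\Pi_N$ be the $L^2(\pi)$ projection onto polynomials in $z$ of degree at most $N$. By Jackson's theorem, (3.5) gives
$$\|f-\Pi_Nf\|_{L^2(\pi;L^2_{x,v})}\le CN^{-r}e^{-\lambda t},$$
uniformly in the scaling. The same bound holds for the error in the mean computed by any quadrature with positive weights that is exact to degree $N$.

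(d) We treat only the torus with a constant background, and we do not study the stability of the stochastic Galerkin system.

The proofs use the following technical facts, proved in Appendix A. Fix $\alpha=1/16$.

**Lemma 3.7.**

*(a) Data satisfying (2.3) have a unique local solution. It is nonnegative, has unit mass, and continues as long as $\|E\|_\infty$ stays bounded. For smooth data it is smooth, and for every $T>1$ all its derivatives are $O(e^{-|v|^2/2T})$ locally in time. For fixed $\epsilon,\delta$, solutions with bounded densities depend Lipschitz continuously on their data in $L^1$, on bounded time intervals.*

*(b) Let $p\ge16d$, $R\le\epsilon^{-2}$ and $\delta\le\epsilon^{-1}$. Suppose that $\|h\|_{L^p(\mu)}\le2R$ and $\|u\|_\infty\le CR$ on $[0,t]$. With $s=\min(1,t/m)$ and some $N=N(d)$,*

$$
\int(1+|v|)\|f(t,\cdot,v)\|_{C^\alpha}\,dv\le C\epsilon^{-N}s^{-3/16}.
$$

*If $t\le m$, then also $\rho(t)\le R+C\epsilon^{-N}s^{5/16}$.*

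*(c) For $2\le q<\infty$, second derivatives of $\Delta^{-1}$ have norm at most $Cq$ on $L^q$, and at most $C$ on $C^\alpha$. For $0<r\le1$,*

$$
\|g\|_\infty\le r^{-d/q}\|g\|_q+Cr^\alpha\|g\|_{C^\alpha}. \tag{3.7}
$$

## 4 Estimates on the Microscopic Equation

Until the end of Section 5 the datum is smooth and $\eta$ is small. Note that $\epsilon\le\eta$, $m\le\eta^2$, $R\le\epsilon^{-2}$ and $\delta\le\epsilon^{-1}$. We put $p=\Lambda/\eta$. Lemma 3.7(a) justifies all integrations by parts.

### 4.1 The choice of the center

The first guess is $F=\chi E$, where the factor $\chi$ accounts for the initial layer. It leaves a term of size $\delta|E||\nabla E|$ in $b$, which is too large when $\delta R$ is large. However, the large part of $b$ is almost Lipschitz in $x$. It can therefore be removed by a correction with small gradient.

Let $J$ be mollification at scale $\ell=\epsilon^8$. Define $u=F+\tilde u$ by

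$$
m(\partial_t+u\cdot\nabla)\tilde u+\tilde u=-mJQ,\qquad\tilde u(0)=0,\qquad Q=u\cdot\nabla F-\chi P(\rho u). \tag{4.1}
$$

This is a damped Burgers equation with a smoothing source that is linear in $u$. It has a local smooth solution, which continues as long as $f$ exists and $\|\tilde u\|_{W^{1,\infty}}$ is bounded.

We have $u(0)=0$, so $h(0)=f_0/M$. Since $m\partial_tF+F-E=m\chi\partial_tE$, equations (2.5) and (2.6) give

$$
b=\delta(Q-JQ)-\chi Pj,\qquad\operatorname{div}u=\chi\sigma+\operatorname{div}\tilde u. \tag{4.2}
$$

The field $Q$ gains a derivative. Indeed $Q=u\cdot\nabla F-P(u\operatorname{div}F)-\chi Pu$, and $F$ is a gradient. Summing over repeated indices,

$$
\operatorname{div}Q=\partial_iu_k\,\partial_kF_i-(\chi+\operatorname{div}F)\operatorname{div}u,\qquad\partial_iQ_l-\partial_lQ_i=\partial_iu_k\,\partial_kF_l-\partial_lu_k\,\partial_kF_i.
$$

Also $\int Q=-\int F\operatorname{div}u$. By Lemma 3.7(c),

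$$
\|Q\|_{W^{1,q}}\le Cq\,(1+\|F\|_{W^{1,\infty}})\|\nabla u\|_q\qquad(2\le q<\infty). \tag{4.3}
$$

### 4.2 Bounds on the coefficients

Let $y(t)=\|h(t)\|_{L^p(\mu)}$, so that $y(0)\le R$. We work on a time interval starting at $0$ on which

$$
y(t)\le2R_t,\qquad\|\tilde u(t)\|_{W^{1,\infty}}\le R_t, \tag{4.4}
$$

and we improve both bounds.

Hölder's inequality and elliptic regularity give
$$\|\rho\|_p+\|j\|_p+\|E\|_{C^{1/2}}\le CR_t.$$
We have $j=\int vf\,dv-\delta\rho u$ and $\chi\le\min(1,t/m)$. Hence Lemma 3.7(b) bounds $\chi\rho$ and $\chi j$ in $C^\alpha$ by $C\epsilon^{-N_1}$, for some $N_1=N_1(d)$.

Apply (3.7) to $\chi\nabla E$ and $\chi Pj$, with $q=2\Lambda\le p$ and $r=\epsilon^{N_1/\alpha}$. Since $r^{-d/q}\le C$, we obtain

$$
\|F\|_{W^{1,\infty}}+\|u\|_{W^{1,\infty}}+\|\chi Pj\|_\infty\le C\Lambda R_t.
$$

Next use (4.3), first with $q=2\Lambda$ and then with $q=2d$:

$$
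\|JQ\|_{W^{1,\infty}}\le C\ell^{-d/2\Lambda}\|Q\|_{W^{1,2\Lambda}}\le C\Lambda^3R_t^2,\qquad\delta\|Q-JQ\|_\infty\le C\delta\ell^{1/2}\Lambda^2R_t^2\le CR_t.
$$

Thus

$$
\|u\|_\infty+\|B\|_\infty+\|b\|_\infty\le C\Lambda R_t. \tag{4.5}
$$

In particular $m\|\nabla u\|_\infty\le C\eta^2$. Integrate (4.1) and its gradient along the flow of $u$. Using $R_s\le R_te^{R(t-s)}$ and $mR\le\eta^2$,

$$
\|\tilde u(t)\|_{W^{1,\infty}}\le C\int_0^te^{-(t-s)/2m}\Lambda^3R_s^2\,ds\le Cm\Lambda^3R_t^2\le C\eta^2R_t. \tag{4.6}
$$

### 4.3 The $L^p$ estimate

Take $\Psi=h^p$ in (3.1). With $g=h^{p/2}$ and $a(x)=\langle h^p\rangle^{1/p}$,

$$
\frac{(y^p)'}{p-1}=-\int a^p\operatorname{div}u\,dx-2\int g\,(B\xi+b)\cdot\nabla_\xi g\,d\mu-\frac4{mp}\int|\nabla_\xi g|^2d\mu.
$$

By Young's inequality, Proposition 3.1(b) and (4.5), the middle term is at most

$$
\frac2{mp}\int|\nabla_\xi g|^2d\mu+Cmp\Lambda^2R_t^2\int(g^2+|\nabla_\xi g|^2)\,d\mu.
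$$

The choice of $p$ gives $mp\Lambda^2R_t^2\le\eta R_t$ and $1/(mp)=R\Lambda^2/\eta$. So the last gradient term is absorbed, leaving a dissipation of at least $\frac1{mp}\int|\nabla_\xi g|^2d\mu$. Using (4.2), (4.6) and Proposition 3.1(c),

$$
\frac{(y^p)'}{p-1}\le(\chi+C\eta R_t)y^p-\int a^p\Big(\chi\rho+\frac1{2mp}\log\frac a\rho\Big)dx.
$$

Here $1/(2mp)\ge2R\ge y$ and $\rho\le a$. We claim that

$$
\rho+y\log(a/\rho)\ge\min(a,y).
$$

Put $c=\min(a,y)$. The claim is clear if $\rho\ge c$. Otherwise $y\log(a/\rho)\ge c\log(c/\rho)\ge c-\rho$.

Moreover $a^p(y-a)_+\le y^{p+1}/p$ and $\int a^p\,dx=y^p$. Therefore
$$\int a^p\min(a,y)\,dx\ge(1-1/p)y^{p+1}.$$
Since $1/p\le\eta$ and $y\le2R_t$, we conclude that

$$
y'\le y\,\big(1+C_1\eta R_t-y+2Re^{-t/m}\big).
$$

The function $\bar y=ye^{-2mR\chi}\le y$ then satisfies $\bar y'\le\bar y(1+C_1\eta R_t-\bar y)$. The corresponding equation has the exact solution $(1+C_1\eta)R_t$. By comparison,

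$$
y(t)\le(1+C\eta)R_t. \tag{4.7}
$$

For small $\eta$, (4.6) and (4.7) strictly improve (4.4). Since $E$ and $\tilde u$ stay bounded in the required norms, both $f$ and $\tilde u$ are global. Hence (4.5)–(4.7) hold for all times.

### 4.4 The pointwise bound

Let $s_0=\epsilon^{4(N+1)}$. For $t\le ms_0$, Lemma 3.7(b) gives $\rho\le R+C\epsilon\le(1+C\eta)R_t$.

For $t\ge ms_0$, it gives $\|\rho\|_{C^\alpha}\le C\epsilon^{-N_2}$ with $N_2=N_2(d)$. Use (3.7) with $q=p$ and $r=\epsilon^{(N_2+1)/\alpha}$. Then $r^{-d/p}\le e^{C\eta}$, so
$$\|\rho\|_\infty\le e^{C\eta}y+C\epsilon.$$
Together with (4.7), this proves (3.2).

## 5 Exponential Decay to the Maxwellian

Define

$$
H=\int h\log h\,d\mu,\qquad H_c=\int h\log\frac h\rho\,d\mu,\qquad I=\int\frac{|\nabla_\xi h|^2}h\,d\mu.
$$

In this section $\|\cdot\|$ is the $L^2(\mathbb T^d)$ norm. Since $\rho\le2R$ and $j=\langle\nabla_\xi h\rangle$, we have

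$$
H=\operatorname{Ent}\rho+H_c,\qquad H_c\le\tfrac12I,\qquad\operatorname{Ent}\rho\le\|\sigma\|^2\le CR\operatorname{Ent}\rho,\qquad\|j\|^2\le2RI. \tag{5.1}
$$

Take $\Psi=(h+\kappa)\log(h+\kappa)$ in (3.1) and let $\kappa\downarrow0$. By (4.2),

$$
H'+\chi\|\sigma\|^2+\frac Im=-\int\sigma\operatorname{div}\tilde u\,dx-\int(B\xi+b)\cdot\nabla_\xi h\,d\mu. \tag{5.2}
$$

The errors must be quadratic in the distance to equilibrium. First,
$$\|\nabla u\|\le C(\|\sigma\|+\|\tilde u\|_{H^1}).$$
By (4.3), $\|Q\|_{H^1}\le C\Lambda R\|\nabla u\|$. Hence (4.2) gives $\|b\|\le\|j\|+C\|\nabla u\|$. Proposition 3.1(b) with $g=\sqrt h$ now yields

$$
\int|B\xi+b|^2h\,d\mu\le CR\|\nabla u\|^2+C\Lambda^2R^2I.
$$

Since $m\Lambda R\le\eta^2$, the last term of (5.2) is at most

$$
\frac{\eta I}m+\frac m{4\eta}\int|B\xi+b|^2h\,d\mu\le C\eta\Big(\frac Im+\|\sigma\|^2+\|\tilde u\|_{H^1}^2\Big).
$$

The other term on the right of (5.2) is at most $C\eta\|\sigma\|^2+\|\tilde u\|_{H^1}^2/(4\eta)$.

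The $H^1$ energy estimate for (4.1) gives

$$
m\frac d{dt}\|\tilde u\|_{H^1}^2+\frac32\|\tilde u\|_{H^1}^2\le C\eta^4\|\sigma\|^2. \tag{5.3}
$$

Here we used $m\|\nabla u\|_\infty\le C\eta^2$ and $m\|Q\|_{H^1}\le C\eta^2\|\nabla u\|$.

Set $\mathcal H=H+(m/\eta)\|\tilde u\|_{H^1}^2$, so that $\mathcal H(0)=H_0$. Combining these estimates, we get the Lyapunov inequality

$$
\mathcal H'+(1-C\eta)\Big(\|\sigma\|^2+\frac Im\Big)+\frac1\eta\|\tilde u\|_{H^1}^2\le e^{-t/m}\|\sigma\|^2\le CRe^{-t/m}\mathcal H.
$$

By (5.1), the dissipation is at least $(1-C\eta)\mathcal H$. The coefficient on the right has time integral at most $C\eta^2$. Therefore

$$
H(t)\le(1+C\eta)H_0e^{-(1-C\eta)t}, \tag{5.4}
$$

$$
H(t)+(1-C\eta)\int_0^t\Big(\|\sigma\|^2+\frac Im\Big)dt'\le(1+C\eta)H_0. \tag{5.5}
$$

Estimate (3.3) follows from (5.4).

For (3.4), note that (5.1), (5.3) and (5.4) give $\|u\|^2\le CRH_0e^{-(1-C\eta)t}$. The entropy inequality for the Gaussian gives
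$$\delta\int u\cdot j\le H_c+\frac{\delta^2}2\int\rho|u|^2.$$
Hence

$$
H(f|M)=H+\delta\int u\cdot j+\frac{\delta^2}2\int\rho|u|^2\le2H+2\delta^2R\|u\|^2,
$$

which proves (3.4).

**General data.** Mollify $f_0/M$ in $x$ and apply the Ornstein–Uhlenbeck semigroup in $v$ for a short time. This gives smooth data that satisfy (2.3) and converge to $f_0$ in $L^1$. Their entropies converge to $H_0$ by dominated convergence.

The corresponding solutions have uniformly bounded densities and fields. By Lemma 3.7(a) they converge in $L^1$, locally uniformly in time, to the solution with datum $f_0$, which is therefore global. The bounds (3.2)–(3.4) pass to the limit by lower semicontinuity. This proves Theorem 3.2. ∎

## 6 The Macroscopic Limit

We prove Theorem 3.4. Constants may now depend on $R$.

By Lemma 3.7(a), we may replace $f_0$ by smooth data $f_0^\epsilon\to f_0$ that change the solution by $o(1)$ in $L^1$ on $[0,1/\epsilon]$. Later times are covered by (3.3) and (3.4). So the estimates of Sections 4 and 5 apply.

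### 6.1 Weak convergence

By (5.1) and (5.5),
$$\int_0^\infty\|j/\delta\|_2^2\,dt\le C\theta.$$
With (4.6), this shows that $\rho u+j/\delta-\rho E\to0$ in $L^2_{\rm loc}([0,\infty);L^2)$.

By (2.6), the bounded functions $\rho^\epsilon$ are equicontinuous in time with values in $H^{-1}$. Along a subsequence, $\rho^\epsilon(t)$ converges weakly and $E^\epsilon(t)$ converges uniformly, both locally uniformly in $t$. The limit is a bounded weak solution of (2.2).

Uniqueness follows from Yudovich's argument [20]. Let $e=E^1-E^2$ be the difference of the fields of two bounded solutions. For all $q\ge2$,

$$
\frac12\frac d{dt}\|e\|_2^2=-\int\rho^1|e|^2+\int\Big(e\otimes e-\frac{|e|^2}2\mathrm{Id}\Big):\nabla E^2\le Cq\|e\|_2^{2-2/q}.
$$

Integrating and letting $q\to\infty$ gives $e=0$ on a time interval of fixed length, and hence for all times.

The field $E^0$ is bounded in $W^{1,q}$ and has bounded divergence. By [9], $\rho^0$ is continuous in time with values in $L^1$, and for $\beta\in C^1$,
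$$\frac d{dt}\int\beta(\rho^0)=\int\big(\beta(\rho^0)-\rho^0\beta'(\rho^0)\big)(\rho^0-1).$$
Approximating $\rho\log\rho$ and the indicator of $\{0\}$ by such functions, we find

$$
\operatorname{Ent}\rho^0(t)+\int_0^t\|\rho^0-1\|_2^2\,dt'=\operatorname{Ent}\rho^0(0), \tag{6.1}
$$

$$
e^{-t}\,|\{\rho^0(0)=0\}|=|\{\rho^0(t)=0\}|\le\operatorname{Ent}\rho^0(t)\le e^{-t}\operatorname{Ent}\rho^0(0). \tag{6.2}
$$

### 6.2 The initial layer

Write (2.4) in the time variable $s=t/m$. Apart from $\partial_sh+\mathcal Lh$, all coefficients are $O(\epsilon+\eta^2)$, by (4.5). The functions $h^\epsilon$ are bounded in $L^2(\mu)$.

Testing against products of Fourier modes and Hermite polynomials shows that

$$
h^\epsilon(ms)\rightharpoonup\bar h(s):=e^{-s\mathcal L}(f_0/M)
$$

in $L^2(\mu)$, locally uniformly in $s$. The limit satisfies

$$
\langle\bar h(s)\rangle=\rho^0(0),\qquad H[\bar h(s)]=H_0-\int_0^sI[\bar h]\,ds',\qquad H[\bar h(s)]\to\operatorname{Ent}\rho^0(0)\quad(s\to\infty).
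$$

The functionals $I$, $H_c$ and $\operatorname{Ent}$ are convex and weakly lower semicontinuous.

### 6.3 Strong convergence

It suffices to prove convergence along an arbitrary sequence of times $\tau_\epsilon$. After extracting a subsequence, there are three cases.

*Case 1: $\tau_\epsilon/m\to s<\infty$.* By (5.5), $\limsup H(\tau_\epsilon)\le H[\bar h(s)]$. Lower semicontinuity of $H_c$ then gives
$$\limsup\operatorname{Ent}\rho^\epsilon(\tau_\epsilon)\le\operatorname{Ent}\rho^0(0).$$

*Case 2: $\tau_\epsilon/m\to\infty$ and $\tau_\epsilon\to t<\infty$.* For every $s$, (5.5) gives

$$
\limsup H(\tau_\epsilon)\le H[\bar h(s)]-\int_0^t\|\rho^0-1\|_2^2\,dt'.
$$

Let $s\to\infty$ and use (6.1). This gives $\limsup H(\tau_\epsilon)\le\operatorname{Ent}\rho^0(t)$. By lower semicontinuity, $\operatorname{Ent}\rho^\epsilon(\tau_\epsilon)\to\operatorname{Ent}\rho^0(t)$ and $H_c(\tau_\epsilon)\to0$.

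In both cases the densities converge weakly and their entropies converge. Since $\rho\log\rho$ is uniformly convex on $[0,2R]$, they converge in $L^2$, and hence in every $L^q$ with $q<\infty$.

In Case 2, Pinsker's inequality also gives $\|h^\epsilon-\rho^\epsilon\|_{L^1(\mu)}\to0$ at time $\tau_\epsilon$. Moreover $u(\tau_\epsilon)-E^0(\tau_\epsilon)\to0$ uniformly. For $\delta=1$, this is the stated convergence of $f^\epsilon$.

*Case 3: $\tau_\epsilon\to\infty$.* Both solutions tend to equilibrium, by (3.3), (3.4) and (6.2). ∎

## 7 Uniform Regularity in the Random Space

We prove Theorem 3.5. Now $m\le\epsilon$ and $\theta\le1$, and all estimates are uniform in $z$. The simpler center $u=\chi E$ suffices here. For this center,

$$
b=\delta u\cdot\nabla u-\chi P(j+\delta\rho u),
$$

and $w=h-1$ solves

$$
\partial_tw+\frac1\delta\xi\cdot\nabla_xw+\operatorname{div}_x(uw)+\chi\sigma+\nabla^*\cdot G+\frac1m\mathcal Lw=0,\qquad G=(B\xi+b)(1+w). \tag{7.1}
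$$

Let $\|\cdot\|_k$ be the norm of $H^k_x(L^2(M\,d\xi))$. Fix an integer $k>d/2+3+r$ and numbers $\lambda<\lambda_r<\dots<\lambda_0<1$.

### 7.1 Spatial derivatives

Assume that $\|w\|_k\le K$ on a time interval starting at $0$. The constant $K$ is chosen below, and $\epsilon_0$ is chosen after $K$. Constants that depend on $K$ are written $C_K$.

We have $\|u\|_{k+1}+\|b\|_k\le C_K\|w\|_k$. By Proposition 3.1(b),
$$\|G\|_k\le C_K(\|w\|_k+\|\nabla_\xi w\|_k).$$
Pair (7.1) with $w$ in $H^k$. For the term $\operatorname{div}_x(uw)$ use the Moser product estimate, and use $\|w\|_k^2\le\|\sigma\|_k^2+\|\nabla_\xi w\|_k^2$. For small $\epsilon$,

$$
\frac12\frac d{dt}\|w\|_k^2+(\chi-C_K\epsilon)\|w\|_k^2+\frac1{2m}\|\nabla_\xi w\|_k^2\le C\big(\|\nabla u\|_\infty+\|w\|_{L^\infty_xL^2_M}\big)\|w\|_k^2. \tag{7.2}
$$

We bound the coefficient on the right in two steps.

**The microscopic part.** Let $w^\perp=w-\sigma$. Pairing (7.1) with $w^\perp$ in $H^{k-1}$ gives

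$$
\frac12\frac d{dt}\|w^\perp\|_{k-1}^2+\frac1m\|\nabla_\xi w\|_{k-1}^2\le\frac{C_K}\delta\|\nabla_\xi w\|_{k-1}+C_K\|\nabla_\xi w\|_{k-1}^2.
$$

By the Poincaré inequality and $m/\delta=\epsilon$,

$$
\|w^\perp\|_{k-1}\le C_K\,\omega(t),\qquad\omega(t)=\epsilon+e^{-t/2m}. \tag{7.3}
$$

**The macroscopic part.** Let $S=\langle(\xi\otimes\xi-\mathrm{Id})h\rangle$. The first moment of (2.4) reads

$$
\frac j\delta=-\epsilon\,\partial_tj-\theta(\nabla\rho+\operatorname{div}S)-\epsilon\big((u\cdot\nabla)j+j\operatorname{div}u+Bj+\rho b\big).
$$

Insert this into (2.6) and set $\tilde\rho=\rho-\epsilon\operatorname{div}j$. This is the first-order form of the corrected density used in [4]. Since $\|S\|_{k-1}\le C\|w^\perp\|_{k-1}$ and $k>d/2+3$,

$$
|\partial_t\tilde\rho+u\cdot\nabla\tilde\rho-\theta\Delta\tilde\rho+\tilde\rho(\tilde\rho-1)|\le C_K\,\omega.
$$

Thus $\max_x\tilde\rho$ and $\min_x\tilde\rho$ are a subsolution and a supersolution of $Y'=Y(1-Y)$, up to the error $C_K\omega$. Initially they lie in $[c_0-C_K\epsilon,R+C_K\epsilon]$, where $R=\sup f_0/M$.

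For $1/Y$ the equation becomes $(1/Y)'=1-1/Y$. The error is still $O(\omega)$ as long as $Y\ge c_0/2$, and $\int_0^te^{-(t-s)}\omega(s)\,ds\le3\epsilon$. For small $\epsilon$ the bound $Y\ge c_0/2$ therefore persists, and

$$
\|\sigma(t)\|_\infty\le C_0e^{-t}+C_K\epsilon,\qquad C_0=C_0(c_0,R). \tag{7.4}
$$

**Closing the estimate.** We use the logarithmic inequality of Beale–Kato–Majda type [2],
$$\|\nabla E\|_\infty\le C\|\sigma\|_\infty\log\big(e+\|\sigma\|_k/\|\sigma\|_\infty\big).$$
Its right side is at most $C\|\sigma\|_\infty\log(e+\|w\|_k)+C\|\sigma\|_\infty^{1/2}$. With (7.3) and (7.4), the coefficient in (7.2) is at most

$$
C_1e^{-t/2}\log(e+\|w\|_k)+C_K(\epsilon^{1/2}+e^{-t/2m}),
$$

where $C_1$ does not depend on $K$.

Choose $\epsilon_0$ so that the terms $C_K\epsilon$ and $C_K\epsilon^{1/2}$ add up to at most $1-\lambda_0$. Choose it also so that the terms $1-\chi$ and $C_Ke^{-t/2m}$ have total time integral at most $1$. Gronwall's lemma, applied to $\log(e+\|w\|_k)$, gives

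$$
\log(e+\|w(t)\|_k)\le e^{2C_1}\big(1+\log(e+\|w(0)\|_k)\big).
$$

This bound does not involve $K$. Taking $K$ large closes the argument for all times. Returning to (7.2), we obtain the case $i=0$ of

$$
\sup_te^{2\lambda_it}\|\partial^\nu w\|_{k-i}^2+\frac1m\int_0^\infty e^{2\lambda_it}\|\nabla_\xi\partial^\nu w\|_{k-i}^2\,dt\le C,\qquad\partial^\nu=\partial_z^\beta\partial_\xi^\gamma,\quad|\nu|=i\le r. \tag{7.5}
$$

### 7.2 Random and velocity derivatives

Assume (7.5) for all orders below $i$. Let $W=\partial^\nu w$ with $|\nu|=i$. Put $l=k-i$, $\lambda'=\lambda_{i-1}$, and

$$
\mathcal D=\|\nabla_\xi W\|_l^2+|\gamma|\,\|W\|_l^2,\qquad D=\sum_{|\nu'|<i}\|\nabla_\xi\partial^{\nu'}w\|_l.
$$

By induction, $\int_0^\infty e^{2\lambda't}D^2\,dt\le C$. Apply $\partial^\nu$ to (7.1) and pair with $W$ in $H^l$, using

$$
[\partial_{\xi_n},\mathcal L]=\partial_{\xi_n},\qquad\partial_{\xi_n}\nabla^*\cdot G=\nabla^*\cdot\partial_{\xi_n}G+G_n.
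$$

The terms are estimated as follows.

1. The collision term gives $\mathcal D/m$. The term $\chi\sigma$ gives $\chi\|\langle W\rangle\|_l^2$ if $\gamma=0$, and zero otherwise. Their sum is at least $\chi\|W\|_l^2+3\mathcal D/(4m)$.

2. Free transport contributes only if $\gamma\ne0$, through a commutator with one $\xi$-derivative replaced by an $x$-derivative. Its contribution is at most
$$C\delta^{-1}e^{-\lambda't}\|W\|_l\le\frac{\mathcal D}{4m}+C\theta e^{-2\lambda't}.$$

3. In $\partial^\nu\operatorname{div}(uw)$, the term $\operatorname{div}(uW)$ contributes at most $C\|u\|_{l+1}\|W\|_l^2$. Every other term contains a lower-order derivative of $w$, which is controlled in $H^{l+1}$. The total is at most
$$Ce^{-\lambda't}\|W\|_l^2+Ce^{-2\lambda't}\|W\|_l.$$

4. The product rule and Proposition 3.1(b) give
$$\sum_{\nu'\le\nu}\|\partial^{\nu'}G\|_l\le C\big(\|\nabla_\xi W\|_l+(1+D)\|W\|_l+e^{-\lambda't}+D\big).$$
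The term $\nabla^*\cdot G$ contributes at most $C\mathcal D^{1/2}$ times this quantity. For small $\epsilon$, this is at most
$$\frac{\mathcal D}{4m}+Cm\big((1+D^2)\|W\|_l^2+e^{-2\lambda't}+D^2\big).$$

Altogether,

$$
\frac12\frac d{dt}\|W\|_l^2+\big(\chi-C\epsilon-Ce^{-\lambda't}-CD^2\big)\|W\|_l^2+\frac{\mathcal D}{4m}\le C(e^{-2\lambda't}+D^2).
$$

After decreasing $\epsilon_0$, Gronwall's lemma gives (7.5) at order $i$.

Finally,
$$f-M=(wM)(v-\delta u)+M(v-\delta u)-M(v).$$
By (7.5), the derivatives of $u$ in $(x,z)$ up to order $r$ are $O(e^{-\lambda t})$ in $L^\infty$. For bounded $u$ and any polynomial $\mathsf p$,
$$|\mathsf p(\xi)|\,M(\xi)M(\xi+\delta u)^{-1/4}\le CM(\xi)^{1/2}.$$
The chain rule now gives (3.5).

### 7.3 The rate in the high-field regime

Let $\delta=1$. By Theorem 3.4, the limit inherits the bound $\|\rho^0-1\|_k\le Ce^{-\lambda t}$. The difference $g=\rho^\epsilon-\rho^0$ solves

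$$
\partial_tg+g+\operatorname{div}\big(gE^\epsilon+(\rho^0-1)(E^\epsilon-E^0)\big)=\operatorname{div}\big((1-\chi)\rho^\epsilon E^\epsilon-j\big),\qquad g(0)=0.
$$

By (7.3), the right side is $O(\omega)$ in $L^2$. Hence
$$\frac d{dt}\|g\|_2+\|g\|_2\le Ce^{-\lambda t}\|g\|_2+C\omega,$$
which gives $\|g\|_2\le C\epsilon$. Together with (7.3), this proves (3.6). ∎

## Appendix A. The proof of Lemma 3.7

In the time variable $s=t/m$, equation (2.1) reads

$$
\partial_sf=\mathcal Af-\operatorname{div}_v(\delta Ef),\qquad\mathcal Ag=-\epsilon v\cdot\nabla_xg+\operatorname{div}_v(\nabla_vg+vg).
$$

Let $c_s=\tanh(s/2)$. Let $K_s$ be the Gaussian of variance $1-e^{-2s}$, and let $\Gamma_s$ be the periodized Gaussian of variance $\epsilon^2(2s-4c_s)$. Conditioning the Ornstein–Uhlenbeck process on its endpoints gives

$$
e^{s\mathcal A}g(x,v)=\int K_s(v-e^{-s}v')\,\big(\Gamma_s*g(\cdot,v')\big)\big(x-\epsilon c_s(v+v')\big)\,dv'. \tag{A.1}
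$$

For $s\le1$, the width of $\Gamma_s$ is comparable to $\epsilon s^{3/2}$. A derivative in $v'$ of either Gaussian factor therefore costs a factor $Cs^{-1/2}$.

**(a)** For $T>1$, let $X_T$ have the norm $\sup e^{|v|^2/2T}|g|$. The function $|\nabla K_s|$ is at most $C_Ts^{-1/2}$ times the Gaussian of variance $T(1-e^{-2s})$. So (A.1) gives, for $X=X_T$ or $X=L^1$ and $s\le1$,

$$
\|e^{s\mathcal A}g\|_X\le C_T\|g\|_X,\qquad\|e^{s\mathcal A}\operatorname{div}_vg\|_X\le C_Ts^{-1/2}\|g\|_X.
$$

Since $\|E\|_\infty\le C_T\|f\|_{X_T}$, a contraction argument gives a unique local mild solution. It solves a linear Fokker–Planck equation with a bounded force, so it is nonnegative and conserves mass.

While $E$ is bounded, Duhamel's formula gives a linear inequality with an integrable kernel in every $X_T$. This yields the continuation criterion. Derivatives in $x$ and $z$, and then in $v$, satisfy linear inequalities of the same kind with lower-order sources. This yields the smoothness.

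Stability in $L^1$ follows in the same way from
$$\|E^1f^1-E^2f^2\|_{L^1}\le C(\|E^1\|_\infty+\|\rho^2\|_\infty)\|f^1-f^2\|_{L^1}.$$

**(b)** Write $[g]_Y=\int(1+|v|)\|g(\cdot,v)\|_Y\,dv$. Since $\alpha+d/p\le1/8$, formula (A.1) and Young's convolution inequality give, for $s\le1$,

$$
[e^{s\mathcal A}g]_{C^\alpha}\le C\epsilon^{-1/8}s^{-3/16}[g]_{L^p},\qquad[e^{s\mathcal A}\operatorname{div}_vg]_{C^\alpha}\le C\epsilon^{-1/8}s^{-11/16}[g]_{L^p}.
$$

The constants do not depend on $p$. Let $M_*(v)=\sup_{|a|\le C\delta R}M(v-a)$, and let $p'$ be the exponent conjugate to $p$. Hölder's inequality gives

$$
[f]_{L^p}\le\Big(\int(1+|v|)^{p'}M_*\,dv\Big)^{1/p'}\|h\|_{L^p(\mu)}\le C(1+\delta R)^{d+1}R.
$$

Also $\|\delta E\|_\infty\le C\delta R$. Both bounds are at most a fixed power of $1/\epsilon$.

Apply Duhamel's formula on $[t-ms,t]$. In the norm $[\,\cdot\,]_{C^\alpha}$, the free term is at most $C\epsilon^{-N}s^{-3/16}$ and the integral term is at most $C\epsilon^{-N}s^{5/16}$. This proves the first assertion. If $t\le m$, the free term is $e^{s\mathcal A}f_0\le RM$, which proves the second.

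**(c)** The operator bounds are the Calderón–Zygmund and Schauder estimates. For (3.7), compare $g(x)$ with its average over a cube of side $r$. ∎

## Appendix B. The proof of Proposition 3.3

Let $\mathcal B$ be a ball of volume $1/R$, and put $r=R^{-1/d}$. Take $f_0=R\,\mathbf 1_{\mathcal B}M$, and suppose that $\rho\le C_0R_t$ on $[0,1]$. Since $\rho$ has unit mass,
$$\|E\|_\infty\le C(C_0R)^{1-1/d}\le CC_0Rr.$$

The kinetic energy identity gives
$$\Big(\iint|v|^2f\Big)^{1/2}\le\sqrt d+\frac t\epsilon\sup\|E\|_\infty.$$
By the continuity equation,

$$
\int\rho(t,x)\operatorname{dist}(x,\mathcal B)\,dx\le C\Big(t+\frac{C_0Rr\,t^2}m\Big).
$$

Take $t=L/R$. Since $d\ge2$, the right side is at most $r$ once $R$ and $mR$ are large in terms of $L$ and $C_0$. Half of the mass then lies within distance $2r$ of $\mathcal B$. Hence $\|\rho(t)\|_\infty\ge cR$, with $c=c(d)>0$.

On the other hand, $C_0R_t\le2C_0R/L$ for $L\le R$. Choosing $L>2C_0/c$ gives a contradiction. ∎

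## References

[1] L. Addala, J. Dolbeault, X. Li, M. L. Tayeb, $L^2$-hypocoercivity and large time asymptotics of the linearized Vlasov–Poisson–Fokker–Planck system, *J. Stat. Phys.* 184 (2021).

[2] J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, *Comm. Math. Phys.* 94 (1984).

[3] A. Bertozzi, T. Laurent, F. Léger, Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions, *Math. Models Methods Appl. Sci.* 22 (2012).

[4] A. Blaustein, Diffusive limit of the Vlasov–Poisson–Fokker–Planck model: quantitative and strong convergence results, arXiv:2210.10396.

[5] F. Bouchut, Existence and uniqueness of a global smooth solution for the Vlasov–Poisson–Fokker–Planck system in three dimensions, *J. Funct. Anal.* 111 (1993).

[6] L. Chizat, M. Colombo, R. Colombo, X. Fernández-Real, Quantitative convergence of Wasserstein gradient flows of kernel mean discrepancies, arXiv:2603.01977.

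[7] Y.-P. Choi, J. Jung, A unified relative entropy framework for macroscopic limits of Vlasov–Fokker–Planck equations, arXiv:2510.17455.

[8] P. Degond, Global existence of smooth solutions for the Vlasov–Fokker–Planck equation in 1 and 2 space dimensions, *Ann. Sci. École Norm. Sup.* 19 (1986).

[9] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).

[10] P. Gervais, M. Herda, Well-posedness and long-time behavior for self-consistent Vlasov–Fokker–Planck equations with general potentials, arXiv:2408.16468.

[11] T. Goudon, J. Nieto, F. Poupaud, J. Soler, Multidimensional high-field limit of the electrostatic Vlasov–Poisson–Fokker–Planck system, *J. Differential Equations* 213 (2005).

[12] L. Gross, Logarithmic Sobolev inequalities, *Amer. J. Math.* 97 (1975).

[13] M. Herda, L. M. Rodrigues, Large-time behavior of solutions to Vlasov–Poisson–Fokker–Planck equations: from evanescent collisions to diffusive limit, arXiv:1706.05880.

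[14] H. J. Hwang, J. Jang, On the Vlasov–Poisson–Fokker–Planck equation near Maxwellian, *Discrete Contin. Dyn. Syst. Ser. B* 18 (2013).

[15] S. Jin, Y. Zhu, Hypocoercivity and uniform regularity for the Vlasov–Poisson–Fokker–Planck system with uncertainty and multiple scales, arXiv:1704.00208.

[16] F. Lin, P. Zhang, On the hydrodynamic limit of Ginzburg–Landau vortices, *Discrete Contin. Dyn. Syst.* 6 (2000).

[17] J. Lu, A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics, arXiv:2605.01933.

[18] J. Nieto, F. Poupaud, J. Soler, High-field limit for the Vlasov–Poisson–Fokker–Planck system, *Arch. Ration. Mech. Anal.* 158 (2001).

[19] F. Poupaud, J. Soler, Parabolic limit and stability of the Vlasov–Fokker–Planck system, *Math. Models Methods Appl. Sci.* 10 (2000).

[20] V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, *USSR Comput. Math. Math. Phys.* 3 (1963).
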